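\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\lo}[1]{\mathsf{#1}}
\newcommand{\grz}{\mathsf{grz}}
\newcommand{\mck}{\mathsf{mck}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\intr}{\operatorname{int}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\PP}{\ensuremath{(\mathrm P)}}
\newcommand{\PW}{\ensuremath{(\mathrm P_\omega)}}

\title{A Completeness Theorem for Topological Products of Modal Logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

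\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
We axiomatize the topological product of any two or more of the modal logics $\lo{S4}$, $\lo{S4.2}$, $\lo{S4.3}$, $\lo{S4.1}$, $\lo{S4.1.2}$, $\lo{S4.1.3}$, $\lo{Grz}$, $\lo{Grz.2}$, $\lo{Grz.3}$. The product equals the fusion unless one of the factors is $\lo{S4.1}$, $\lo{S4.1.2}$ or $\lo{S4.1.3}$, in which case it is not finitely axiomatizable. It is always decidable. For arbitrary extensions of $\lo{S4}$, we give a sufficient condition and a closely related necessary condition for the product to equal the fusion. This answers questions of Kashchenko and Kudinov.
\end{abstract}

\section{Introduction}
In this article we determine the topological products of the most familiar extensions of $\lo{S4}$, and give general conditions under which a topological product is a fusion. The Cartesian product of two spaces carries a horizontal and a vertical topology, and each of these interprets a modality. The \emph{topological product} $L_1\times_tL_2$ is the bimodal logic of all products of a space validating $L_1$ with a space validating $L_2$. It contains the \emph{fusion} $L_1\otimes L_2$, in which the modalities do not interact, and it is contained in the product defined from Kripke frames. The construction is due to van Benthem, Bezhanishvili, ten Cate and Sarenac \cite{vB}, who proved that $\lo{S4}\times_t\lo{S4}=\lo{S4}\otimes\lo{S4}$. Kremer determined $\lo{S4}\times_t\lo{S5}$ \cite{KrS5} and characterized the pairs of Kripke complete logics whose topological and Kripke products agree \cite{Kr}. Kudinov \cite{KuHorn} obtained results on neighborhood products of Horn axiomatizable logics.

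Little is known outside the Horn case. Kashchenko and Kudinov \cite[Section 8]{KK} ask for the products of $\lo{S4.2}$, $\lo{S4.3}$, $\lo{S4.1.2}$ and other extensions of $\lo{S4}$. They single out the problem of finding criteria, or at least sufficient conditions, for a topological product to coincide with the fusion or with the Kripke product.

We show that coincidence with the fusion depends on what can be satisfied at \emph{individual points}. Suppose that, for each factor $L$, any finitely many $L$-consistent formulas are satisfiable at every point of some countable Hausdorff $L$-space. Then the product is the fusion. Apart from trivial cases, the same condition with ``countable Hausdorff'' omitted is necessary. A gap remains between the two conditions, and we do not claim an exact criterion for all extensions of $\lo{S4}$. They do, however, settle the question for the nine logics in the abstract. Six of these satisfy the sufficient condition. The remaining three fail the necessary one, and we axiomatize their products as well.

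This last result corrects the literature. Finite axiomatizations have been stated for $\lo{S4.1}\times_t\lo{S4}$ by Kudinov \cite{KuMcK} and for $\lo{S4.1}\times_t\lo{S4.1}$ in \cite{KK}. The soundness argument in \cite{KK} covers spaces whose isolated points are dense, whereas the product is defined, there as here, using all $\lo{S4.1}$-spaces. The proposed axiom fails on such spaces in general (Remark~\ref{counter}), and in fact neither product is finitely axiomatizable.

Our main tool is a ``realization lemma.'' For a large class of finite frames $F$, it gives a countable Hausdorff space in which the ultrafilters converging to any given point form a copy of $F$. For the two-element chain, these are the maximal spaces studied by van Douwen \cite{vD}. Spaces with finitely many ultrafilters converging to each point have also been built with semigroups of ultrafilters; see Zelenyuk \cite{Ze}. Our construction instead applies Gleason's projectivity theorem \cite{Gl} repeatedly. Countable subspaces of Gleason covers were used earlier, as models of $\lo{S4.3}$, by Bezhanishvili, Bezhanishvili, Lucero-Bryan and van Mill \cite{BBLM}. We work in ZFC.

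\section{Preliminaries}
\subsection{Extensions of $\lo{S4}$}
All logics are normal. An \emph{$\lo{S4}$-logic} is a consistent unimodal extension of $\lo{S4}$. Spaces are nonempty, and $\Box$ and $\Diamond$ are interpreted as interior and closure. An \emph{$L$-space} is a space validating $L$. A formula is \emph{satisfiable at} a point if it is true there under some valuation. Open subspaces and topological sums of $L$-spaces are $L$-spaces.

A \emph{frame} is a preorder, regarded as a space whose open sets are the upsets. Thus the closure of a set $A$ is its downward closure $\dn A$. We write $\up w=\{v:v\geq w\}$. A \emph{rooted frame} comes with a distinguished point below all points. A map $g$ between frames is a \emph{p-morphism} if $g[\up w]=\up g(w)$ for all $w$. In this case, any formula satisfiable at $g(w)$ is satisfiable at $w$.

Recall that $\lo{S4.2}=\lo{S4}+(\Diamond\Box p\to\Box\Diamond p)$ and $\lo{S4.3}=\lo{S4}+\Box(\Box p\to q)\vee\Box(\Box q\to p)$. The McKinsey and Grzegorczyk formulas are
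\[\mck=\Box\Diamond p\to\Diamond\Box p,\qquad \grz=\Box(\Box(p\to\Box p)\to p)\to p.\]
We call the following nine logics \emph{standard}:
\[
\begin{array}{l|lll}
 &\lo{S4}&\lo{S4.2}&\lo{S4.3}\\
+\,\mck&\lo{S4.1}&\lo{S4.1.2}&\lo{S4.1.3}\\
+\,\grz&\lo{Grz}&\lo{Grz.2}&\lo{Grz.3}
\end{array}
\]
Those in the middle row are the \emph{McKinsey logics}. Since $\mck\in\lo{Grz}$, adding $\grz$ to a McKinsey logic yields the logic below it in the table.

\begin{prop}[see Chagrov--Zakharyaschev \cite{CZ}]\label{facts}\
\begin{enumerate}
\item The standard logics are decidable and have the finite model property.
\item A finite rooted frame validates $\lo{S4.2}$ iff it has a greatest cluster, $\lo{S4.3}$ iff its clusters form a chain, $\mck$ iff its maximal clusters are singletons, and $\grz$ iff it is a poset.
\item Every $\lo{S4}$-logic is contained in $\lo{Triv}=\lo{S4}+(p\to\Box p)$. Every $\lo{S4}$-logic other than $\lo{Triv}$ is valid on the two-element chain or on the two-element cluster.
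\end{enumerate}
\end{prop}

\subsection{Products and types}
Fix $n\geq2$ and modalities $\Box_1,\dots,\Box_n$. The \emph{fusion} $L_1\otimes\dots\otimes L_n$ is the least $n$-modal logic containing each $L_i$, written with $\Box_i$. We write $\grz_i$ for $\grz$ written with $\Box_i$, and
\[\boxdot\varphi=\Box_1\varphi\wedge\dots\wedge\Box_n\varphi.\]

Let $X=X_1\times\dots\times X_n$ be a product of spaces. An \emph{$i$-line} is a subset of $X$ obtained by fixing all coordinates except the $i$th. We identify it with $X_i$. The modality $\Box_i$ is interpreted by the topology that makes $X$ the sum of its $i$-lines.

\begin{defi}
The \emph{topological product} $L_1\times_t\dots\times_tL_n$ of $\lo{S4}$-logics is the set of formulas valid on $X_1\times\dots\times X_n$ whenever each $X_i$ is an $L_i$-space.
\end{defi}

This is a logic, and it contains the fusion. To treat one modality at a time, we use a standard device from the theory of fusions (Kracht--Wolter \cite{KW}, Fine--Schurz \cite{FS}). Let $\psi^{(i)}$ be the unimodal formula obtained from $\psi$ by replacing each maximal subformula of the form $\Box_j\chi$, $j\neq i$, by a fresh variable reserved for it. If a logic $\Lambda$ contains $L$ written with $\Box_i$, and $\psi$ is $\Lambda$-consistent, then $\psi^{(i)}$ is $L$-consistent, by substitution.

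Let $\Sigma$ be a finite set of formulas closed under subformulas. A \emph{type} is a set $t\subseteq\Sigma$ whose characteristic function respects the Boolean connectives. Let $\chi_t$ be the conjunction of the members of $t$ and the negations of the members of $\Sigma\setminus t$. A map $f$ from an open subset $U$ of a space to the set of types is \emph{$i$-coherent} if, for all $\Box_i\psi\in\Sigma$ and $y\in U$,
\[\Box_i\psi\in f(y)\iff y\in\intr\{z\in U:\psi\in f(z)\}.\]
Restrictions of such maps to open sets are again $i$-coherent. Every valuation on a space gives an $i$-coherent map
\[\tp_i(y)=\{\psi\in\Sigma:y\models\psi^{(i)}\},\]
and $y\models\chi_t^{(i)}$ iff $\tp_i(y)=t$.

\subsection{Shapes}
\begin{defi}
Let $G$ be a finite frame with root $r$. A point $y$ of a space $Y$ has \emph{shape $G$} if there is a surjective Boolean homomorphism $h\colon\mathcal P(Y)\to\mathcal P(G)$ such that, for all $A\subseteq Y$,
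\[h(\cl A)=\dn h(A)\qquad\text{and}\qquad y\in A\iff r\in h(A).\]
\end{defi}

\begin{lemma}\label{shape}
Suppose $y\in Y$ has shape $G$, as witnessed by $h$.
\begin{enumerate}
\item The map $h$ sends the truth set of a formula under a valuation $V$ to its truth set under $h\circ V$. The same formulas are satisfiable at $y$ and at $r$.
\item If $y\in S\subseteq Y$, then in the subspace $S$ the point $y$ has shape $h(S)$, with the order and root inherited from $G$.
\end{enumerate}
In particular, if every point of $Y$ has a shape validating $L$, then $Y$ is an $L$-space.
\end{lemma}
\begin{proof}
The first assertion follows by induction on formulas. The second follows from it, since every valuation on $G$ has the form $h\circ V$. For item 2, note that $h$ maps $\mathcal P(S)$ onto $\mathcal P(h(S))$ and that $h(S\cap\cl A)=h(S)\cap\dn h(A)$.
\end{proof}

\subsection{Foldable posets}
Let $F$ be a finite rooted poset, $A\subsetneq F$ an upset, and $k\geq1$. Form $F[k,A]$ by taking $k$ copies of $F$, identifying their copies of $A$, and adding a new root. The inclusions $\iota_1,\dots,\iota_k\colon F\to F[k,A]$ satisfy $\iota_j[\up w]=\up\iota_j(w)$.

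\begin{defi}
A poset is \emph{foldable} if it is obtained from the one-point poset by finitely many operations $F\mapsto F[k,A]$.
\end{defi}

Sending $\iota_j(w)$ to $w$ and the new root to the old one defines a p-morphism $F[k,A]\to F$. By induction, a formula satisfiable anywhere in a foldable poset is satisfiable at its root.

We also need frames with clusters. For $m\geq1$, let $F^m_*$ consist of a new root and, strictly above it, the pairs
\[(w,a)\quad(w\in F,\ 0\leq a<m),\qquad\qquad(w,m)\quad(w\text{ maximal in }F),\]
ordered by
\[(w,a)\leq(v,b)\iff w\leq v\text{ and }(a<m\text{ or }b=m).\]
Thus each point of $F$ becomes a cluster of size $m$, and the maximal clusters of $F^m_*$ are the singletons $\{(w,m)\}$. Removing these gives a frame that we call $F^m$.

Given a standard logic $L$ and $N\geq1$, define $F_N$ according to the column of $L$ in the table: it is, respectively, the full $N$-ary tree with $N+1$ levels, that tree with a greatest element added, or the chain with $N+1$ points. These are foldable. For the second one, start from a point $v$, apply $[1,\varnothing]$ once, and then apply $[N,\{v\}]$ repeatedly. Define $G_N$ according to the row of $L$: it is, respectively, $(F_N)^N$, $(F_N)^N_*$, or $F_N$.

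\begin{lemma}\label{frames}
Each $G_N$ validates $L$. Every $L$-consistent formula is satisfiable at the root of $G_N$ for all sufficiently large $N$.
\end{lemma}
\begin{proof}
By Proposition~\ref{facts}, $G_N$ validates $L$, and it suffices to find a root-preserving p-morphism from $G_N$ to any rooted frame $G$ that validates $L$ and has at most $N$ points.

Let $P$ be the poset of clusters of $G$. We first define a root-preserving p-morphism $g\colon F_N\to P$. On the tree, proceed upwards from the root. If $g(w)$ is not maximal, let the values at the children of $w$ enumerate, with repetitions, the elements strictly above $g(w)$. Otherwise give all the children the value $g(w)$. Since $|P|\leq N$, all leaves receive maximal values, so $g$ is a p-morphism. In the second column, also send the added point to the greatest element of $P$. In the third, enumerate the chain $P$ in increasing order, repeating its last element.

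For the third row we are done, as $P=G$. For the others, send root to root and map $\{(w,a):a<N\}$ onto the cluster $g(w)$. In the middle row, $g(w)$ is a singleton for maximal $w$, and we send $(w,N)$ to its element.
\end{proof}

\section{Pointwise completeness}
This section contains our results on products. We derive them from the Realization Lemma, whose proof occupies Section~\ref{secreal}.

\begin{defi}[Pointwise completeness]
An $\lo{S4}$-logic $L$ has \emph{property \PP} if for every finite set $\Phi$ of $L$-consistent formulas there is an $L$-space $Y$ such that each member of $\Phi$ is satisfiable at each point of $Y$. It has \emph{property \PW} if $Y$ can always be taken countable and Hausdorff.
\end{defi}

The valuation may depend on both the formula and the point.

\begin{theorem}\label{conditions}
Let $L_1,\dots,L_n$ be $\lo{S4}$-logics.
\begin{enumerate}
\item If all of them have \PW, then their topological product is their fusion.
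\item If their topological product is their fusion and at least two of them differ from $\lo{Triv}$, then all of them have \PP.
\end{enumerate}
\end{theorem}

Property \PP\ alone is not sufficient. An infinite indiscrete space witnesses it for $\lo{S5}$, but every $\lo{S5}$-space is a frame, so the modalities of $\lo{S5}\times_t\lo{S5}$ commute. Theorem~\ref{conditions}.1 is the case $M=\varnothing$ of the following.

\begin{theorem}\label{main}
Let $M\subseteq\{1,\dots,n\}$. Suppose that $L_i$ is a McKinsey logic for $i\in M$ and has \PW\ for $i\notin M$. Put
\[\Lambda=(L_1\otimes\dots\otimes L_n)+\{\Diamond_i\boxdot^k\grz_i:i\in M,\ k<\omega\}.\]
\begin{enumerate}
\item (Soundness) $\Lambda$ is valid on every product of $L_i$-spaces.
\item (Completeness) Every $\Lambda$-consistent formula is satisfiable in a product of countable Hausdorff $L_i$-spaces.
\end{enumerate}
Hence $L_1\times_t\dots\times_tL_n=\Lambda$.
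\end{theorem}

\begin{theorem}\label{standard}
Let $L_1,\dots,L_n$ be standard logics, and let $M$ be the set of indices of the McKinsey logics among them. Their topological product is the logic $\Lambda$ above. It is decidable and has the finite model property. If $M=\varnothing$, it is the fusion; otherwise it is not finitely axiomatizable.
\end{theorem}

The spaces we need come from the next result.

\begin{theorem}[Realization Lemma]\label{real}
For every foldable poset $F$ and $m\geq1$, there are a countable Hausdorff space $X$ and an open set $H$, with $\varnothing\neq H\neq X$, such that:
\begin{enumerate}
\item every point of $H$ has shape $F$, with a witness sending $H$ to $F$;
\item every point of $X\setminus H$ has shape $F^m_*$, with a witness sending $H$ to the set of maximal points.
\end{enumerate}
\end{theorem}

\begin{cor}\label{six}
The logics $\lo{S4}$, $\lo{S4.2}$, $\lo{S4.3}$, $\lo{Grz}$, $\lo{Grz.2}$, $\lo{Grz.3}$ have \PW. So does the logic of any nonempty class of foldable posets in which any two members are p-morphic images of a common member.
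\end{cor}
\begin{proof}
By Lemma~\ref{shape}.2, all points of the subspace $H$ have shape $F$, and all points of the subspace $X\setminus H$ have shape $F^m$. The first assertion now follows from Lemmata~\ref{shape} and~\ref{frames}. For the second, each consistent formula is satisfiable at the root of a member of the class. Surjective p-morphisms between rooted posets preserve roots, so one member serves for finitely many formulas.
\end{proof}

The second assertion applies, for instance, to any single foldable poset, to the full $k$-ary trees for a fixed $k$, and to the full trees of a fixed height. Even the topological square of the logic of the two-element chain is therefore a fusion.

\subsection{Soundness}
The next lemma combines Hewitt's decomposition theorem \cite{He} with the known relation of $\mck$ and $\grz$ to irresolvability (see Bezhanishvili--Mines--Morandi \cite{BMM}). We include the short proof.

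\begin{lemma}\label{hewitt}
Every space $Y$ validating $\mck$ has a dense open subset $H$ on which $\grz$ holds under every valuation.
\end{lemma}
\begin{proof}
A subspace is \emph{resolvable} if it has two disjoint dense subsets. Take a maximal disjoint family of nonempty resolvable subspaces. Let $K$ be the closure of its union, and let $H=Y\setminus K$. By taking unions, we obtain disjoint sets $A,B$ with $\cl A=\cl B=K$. Then $\intr A=\varnothing$, so $\mck$ fails throughout $\intr K$ when $p$ is interpreted as $A$. Hence $\intr K=\varnothing$ and $H$ is dense.

Suppose $\grz$ fails at $y\in H$ when $p$ is interpreted as $P$. Then $y\notin P$, and $\Box(p\to\Box p)\to p$ holds on an open set $U$ with $y\in U\subseteq H$. The sets $U\setminus P$ and $U\cap(P\setminus\intr P)$ are disjoint, and each is contained in the closure of the other. Their union is a nonempty resolvable subspace of $H$, contradicting maximality.
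\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}.1]
Let $i\in M$ and take $H\subseteq X_i$ as in the lemma. The set $\{a\in X:a_i\in H\}$ is open in all $n$ topologies, and $\grz_i$ holds on it. So $\boxdot^k\grz_i$ holds on it for every $k$. Since it is dense in each $i$-line, $\Diamond_i\boxdot^k\grz_i$ holds everywhere.
\end{proof}

\begin{remark}\label{counter}
The axioms proposed in \cite{KK} are $\Diamond_1\Box_2(\Diamond_1p\to\Box_1p)$ and its mirror image. Let $Y$ be $\omega$ with the topology consisting of $\varnothing$ and the members of a nonprincipal ultrafilter. Each subset of $Y$ is either dense and open or closed with empty interior, so $Y$ validates $\mck$. On $Y\times Y$, interpret $p$ as $P=\{(x,y):x\leq y\}$. This set is finite on each $1$-line, so $\Diamond_1p\to\Box_1p$ fails throughout $P$. It is cofinite, hence dense, on each $2$-line. Thus $\Diamond_1\Box_2(\Diamond_1p\to\Box_1p)$ is false everywhere.
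\end{remark}

\subsection{Completeness}
We first show how to assemble a model on a product from local models on its lines. The proof uses Sierpi\'nski's familiar device of partitioning a product of countable sets according to the largest coordinate.

\begin{lemma}\label{lines}
Let $X_1,\dots,X_n$ be countable Hausdorff spaces, and assign a set $T(a)$ of types to each point $a$ of their product $X$. Suppose that for all $a$, $i$, and $t\in T(a)$, there is an $i$-coherent map $f$ on an open neighborhood of $a$ in its $i$-line such that $f(a)=t$ and $f(b)\in T(b)$ for all $b$ in its domain. Then $\chi_t$ is satisfiable at $a$ whenever $t\in T(a)$.
\end{lemma}
\begin{proof}
Fix $a$ and $t\in T(a)$. We may assume that the underlying sets of the $X_i$ are pairwise disjoint subsets of $\omega$. The \emph{height} of a line is the largest of its $n-1$ fixed coordinates. The \emph{owner} of a point $b\neq a$ is the line through $b$ along which the largest coordinate of $b$ varies. The point $a$ has no owner.

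For a line $\ell$, let $S_\ell$ be the set of its points that it does not own. If $b\in S_\ell\setminus\{a\}$, then the varying coordinate of $b$ is smaller than the height of $\ell$. Hence $S_\ell$ is finite. Moreover, the height of $\ell$ is the largest coordinate of such a $b$, while the height of the owner of $b$ is its second largest coordinate. So the owner of $b$ has smaller height than $\ell$.

We shall either label each point $b$ with a member of $T(b)$ or leave it blank. Label $a$ with $t$, and treat the lines by recursion on their height. When we reach an $i$-line $\ell$, all points of $S_\ell$ have been treated. Choose pairwise disjoint open neighborhoods in $\ell$ of these finitely many points. For each labeled $b\in S_\ell$, apply the hypothesis to $b$ and its label, and restrict the resulting map to an open neighborhood $U_b$ of $b$ inside the chosen one. Label the points of the sets $U_b$ according to these maps, and leave the remaining points owned by $\ell$ blank. Nothing changes on $S_\ell$.

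In the end, the labeled points of each $i$-line form an open subset of that line, on which the labeling is $i$-coherent. Make a variable true at the points whose label contains it. By induction on $\psi\in\Sigma$, a labeled point satisfies $\psi$ iff its label contains $\psi$. In particular, $a\models\chi_t$.
\end{proof}

Now let $L_i$, $M$, and $\Lambda$ be as in Theorem~\ref{main}. For $I\subseteq M$, put
\[\Lambda_I=\Lambda+\{\grz_i:i\in I\}.\]

\begin{lemma}\label{deduction}
If $i\in M$ and $\psi\in\Lambda_{I\cup\{i\}}$, then $\Diamond_i\psi\in\Lambda_I$.
\end{lemma}
\begin{proof}
By the deduction theorem, there are $k$ and substitution instances $\gamma_1,\dots,\gamma_l$ of $\grz_i$ such that $\Lambda_I$ proves $\bigwedge_j\boxdot^k\gamma_j\to\psi$. By the axiom with exponent $k+1$, it also proves each $\Diamond_i\Box_i\boxdot^k\gamma_j$. Since $\lo{S4}$ proves
\[\Diamond\Box p\wedge\Box\Diamond\Box q\to\Diamond\Box(p\wedge q),\]
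necessitation and induction give $\Diamond_i\Box_i\bigwedge_j\boxdot^k\gamma_j\in\Lambda_I$. Hence $\Diamond_i\psi\in\Lambda_I$.
\end{proof}

Fix a formula $\varphi$, and let $\Sigma$ be its set of subformulas. Given a family $(T_I)_{I\subseteq M}$ of sets of types, write $\delta_I=\bigvee_{t\in T_I}\chi_t$. For $t\in T_I$ and $1\leq i\leq n$, define the unimodal formula
\[
\theta(i,I,t)=\begin{cases}
\big(\chi_t\wedge\Box_i\delta_I\wedge\Box_i\Diamond_i\delta_{I\cup\{i\}}\big)^{(i)}&\text{if }i\in M\setminus I,\\
\big(\chi_t\wedge\Box_i\delta_I\big)^{(i)}&\text{otherwise.}
\end{cases}
\]
Call the family \emph{good for $\varphi$} if $\varphi$ belongs to some member of $T_\varnothing$ and each $\theta(i,I,t)$ is consistent with $L_i$ when $i\notin I$, and with $L_i+\grz$ when $i\in I$. The next lemma completes the proof of Theorem~\ref{main}.

\begin{lemma}\label{good}
The following are equivalent:
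\begin{enumerate}
\item $\varphi$ is $\Lambda$-consistent;
\item there is a good family for $\varphi$;
\item $\varphi$ is satisfiable in a product of countable Hausdorff $L_i$-spaces.
\end{enumerate}
\end{lemma}
\begin{proof}
Soundness gives $3\Rightarrow1$. For $1\Rightarrow2$, let $T_I$ consist of the types $t$ for which $\chi_t$ is $\Lambda_I$-consistent. Some member of $T_\varnothing$ contains $\varphi$. We have $\delta_I\in\Lambda_I$, and $\Diamond_i\delta_{I\cup\{i\}}\in\Lambda_I$ for $i\in M$ by Lemma~\ref{deduction}. So the conjunctions defining the formulas $\theta(i,I,t)$ are $\Lambda_I$-consistent, and the family is good.

For $2\Rightarrow3$, fix a good family. If $i\notin M$, use \PW\ to choose a countable Hausdorff $L_i$-space $X_i$ at each point of which all the formulas $\theta(i,I,t)$ are satisfiable. If $i\in M$, apply Lemma~\ref{frames} to $L_i$ and $L_i+\grz$. This gives $N$ such that each $\theta(i,I,t)$ is satisfiable at the root of $F_N$ when $i\in I$, and at the root of $(F_N)^N_*$ when $i\notin I$. Let $X_i$ and $H_i$ be given by the Realization Lemma for $F_N$ and $m=N$. By Lemma~\ref{shape}, $X_i$ is an $L_i$-space.

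For $a\in X_1\times\dots\times X_n$, put
\[I(a)=\{i\in M:a_i\in H_i\},\qquad T(a)=T_{I(a)}.\]
We check the hypothesis of Lemma~\ref{lines}. Fix $a$, $i$, and $t\in T(a)$, and write $I=I(a)$. By the choice of $X_i$ and Lemma~\ref{shape}, some valuation $V$ on $X_i$ makes $\theta(i,I,t)$ true at $a_i$. The associated map $\tp_i$ sends $a_i$ to $t$ and sends an open neighborhood $U$ of $a_i$ into $T_I$.

\paragraph{Case I:} $i\notin M$. Then $I(b)=I$ throughout the $i$-line of $a$, so the restriction of $\tp_i$ to $U$ is as required.

\paragraph{Case II:} $i\in I$. Then $I(b)=I$ on the part $H_i$ of that line, and we restrict $\tp_i$ to $U\cap H_i$.

\paragraph{Case III:} $i\in M\setminus I$. On that line, $I(b)$ equals $I\cup\{i\}$ on $H_i$ and $I$ elsewhere. Let $h$ be the witness for $a_i$ from the Realization Lemma. Under $h\circ V$, the root satisfies $\Box\Diamond\delta_{I\cup\{i\}}^{(i)}$, so every maximal point satisfies $\delta_{I\cup\{i\}}^{(i)}$. Therefore $h$ sends
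\[B=\{y\in H_i:\tp_i(y)\notin T_{I\cup\{i\}}\}\]
to $\varnothing$. It follows that $a_i\notin\cl B$, and we restrict $\tp_i$ to $U\setminus\cl B$.

\medskip
Finally, since $H_i\neq X_i$ for all $i\in M$, there is a point $a$ with $I(a)=\varnothing$. By Lemma~\ref{lines}, $\varphi$ is satisfiable there.
\end{proof}

\subsection{The standard logics}
\begin{proof}[Proof of Theorem~\ref{standard}]
The product equals $\Lambda$ by Theorem~\ref{main} and Corollary~\ref{six}. Decidability follows from Lemma~\ref{good}, since there are finitely many families to check and the standard logics are decidable.

\paragraph{The finite model property.} Fix a good family for $\varphi$. By Lemma~\ref{frames}, each $\theta(i,I,t)$ holds at the root of a finite model whose frame validates $L_i$. We take this frame to be a poset if $i\in I$, and of the form $F^m_*$ if $i\in M\setminus I$. Label each point $w$ by $(I,\tp_i(w))$, except that for $i\in M\setminus I$ the maximal points are labeled $(I\cup\{i\},\tp_i(w))$. For each $i$, let $W_i$ be the disjoint union of these labeled frames. The labels occurring in $W_i$ are exactly the pairs $(I,t)$ with $t\in T_I$.

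Given $w\in W_i$, we may add a point $w'$ with the same label, with $\up w'=\{w'\}\cup\up w$, and with no other point below it. This preserves $i$-coherence of the types and, by Proposition~\ref{facts}.2, the validity of $L_i$. In this way we arrange that each label occurs equally often in all the $W_i$. Identifying them by label-preserving bijections gives a finite structure $(W,\leq_1,\dots,\leq_n)$ validating the fusion. By coherence, it satisfies $\varphi$.

For $i\in M$, consider the points with a label $(I,t)$ such that $i\in I$. They form an upset for all $n$ preorders, the restriction of $\leq_i$ to this upset is a partial order, and every point lies $\leq_i$-below one of them. Thus $W$ validates $\Diamond_i\boxdot^k\grz_i$ for all $k$, and hence validates $\Lambda$.

\paragraph{Failure of finite axiomatizability.} Suppose that $1\in M$. The logic $\Lambda$ is the union of the increasing chain
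\[\Lambda^k=(L_1\otimes\dots\otimes L_n)+\{\Diamond_i\boxdot^k\grz_i:i\in M\},\]
so it suffices to show that $\Lambda^k\neq\Lambda$ for each $k$. On the set $\{w_0,\dots,w_{2k+2},v\}$, take the least preorders $\leq_1,\dots,\leq_n$ such that
\begin{gather*}
w_{2j}\leq_2w_{2j+1}\leq_1w_{2j+2}\quad(0\leq j\leq k),\\
w_{2k+2}\leq_1w_{2k+1},\qquad w_j\leq_1v\quad(1\leq j\leq 2k+2).
\end{gather*}
The first preorder validates $\lo{S4.1.3}$ and the others validate $\lo{Grz.3}$. So the fusion is valid, as are the extra axioms with $i\neq1$.

The formula $\grz_1$ can be refuted at $w_{2k+1}$ and $w_{2k+2}$, and nowhere else. Hence $\boxdot^k\grz_1$ always holds at $w_0$ and at $v$. Every point is $\leq_1$-below one of these two, so $\Lambda^k$ is valid. However, $w_0$ has no $\leq_1$-successor except itself, and it reaches $w_{2k+1}$ in $2k+1$ steps. So $\Diamond_1\boxdot^{2k+1}\grz_1$ can be refuted at $w_0$.
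\end{proof}

\subsection{The necessary condition}
\begin{proof}[Proof of Theorem~\ref{conditions}.2]
By symmetry, it suffices to show that $L_1$ has \PP\ when $L_2\neq\lo{Triv}$. We write unimodal formulas with $\Box_1$. Since each $L_j$ is contained in $\lo{Triv}$, erasing $\Box_2,\dots,\Box_n$ maps the fusion into $L_1$. An $L_1$-consistent formula is therefore consistent with the fusion. By hypothesis it is satisfiable in a product, and hence in an $L_1$-space.

Let $\varphi$ and $\psi$ be $L_1$-consistent. Choose valuations on $L_1$-spaces $Y$ and $Z$ that make them true at $y_0\in Y$ and $z_0\in Z$, respectively. We put $n$ topologies on $Y\sqcup(Y\times Z)$. The first is the sum of $Y$ and the copies $\{y\}\times Z$ of $Z$. For the second, Proposition~\ref{facts}.3 lets us make each pair $\{y,(y,z_0)\}$ an $L_2$-space in which $y$ lies in the closure of $(y,z_0)$. Take the sum of these pairs and the remaining singletons. The other topologies are discrete.

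This structure validates the fusion. With the chosen valuations on $Y$ and the copies of $Z$, the point $y_0$ satisfies
\[\varphi\wedge\Box_1\Diamond_2\psi.\]
So this formula is satisfiable at a point $a$ of some product of $L_i$-spaces $X_i$. The first coordinate is constant along $2$-lines. Consequently, in $X_1$ the formula $\varphi$ is satisfiable at $a_1$, and $\psi$ is satisfiable at every point of an open neighborhood $U$ of $a_1$.

In particular, if $\varphi$ and $\psi$ share no variables, then $\varphi\wedge\psi$ is satisfiable at $a_1$ and thus $L_1$-consistent. Given a finite set $\Phi$ of $L_1$-consistent formulas, it follows by induction that the conjunction of variable-disjoint copies of its members is $L_1$-consistent. Taking this conjunction as $\psi$, we obtain an $L_1$-space $U$ witnessing \PP\ for $\Phi$.
\end{proof}

\section{Proof of the Realization Lemma}\label{secreal}
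We must produce a countable Hausdorff space whose points have shape $F$ on an open set $H$ and shape $F^m_*$ outside it. We first let the elements of $F$ act as continuous maps on a compact space. We then transfer these maps to ultrafilters on a countable set, and finally use the ultrafilters to define a topology.

\subsection{Gleason covers}
Let $C$ be the Cantor set. For a nonempty finite set $S$, let $E(S)$ be the Stone space of the complete Boolean algebra of regular open subsets of $C^S$. Its points are the ultrafilters of that algebra. It is compact, Hausdorff, and extremally disconnected. It has no isolated points, because the algebra is atomless.

\begin{prop}[Gleason \cite{Gl}]\label{gleason}
If $\pi\colon P\to Z$ is a continuous surjection of compact Hausdorff spaces and $Z$ is extremally disconnected, then there is a continuous $s\colon Z\to P$ with $\pi\circ s=\mathrm{id}$.
\end{prop}

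Let $e\colon E(S)\to C^S$ be the usual continuous surjection, characterized by $e(z)\in V\iff V\in z$ for clopen $V$. If $\iota\colon S\to S'$ is injective, then $y\mapsto y\circ\iota$ is a continuous open surjection $C^{S'}\to C^S$. Taking preimages under it is therefore an embedding of regular open algebras. The dual of this embedding is the continuous map
\[\iota^*\colon E(S')\to E(S),\qquad\iota^*(z)=\big\{U:\{y:y\circ\iota\in U\}\in z\big\}.\]
We have $(\iota\circ\kappa)^*=\kappa^*\circ\iota^*$ and $e(\iota^*z)=e(z)\circ\iota$. If $\iota$ is an inclusion, we write $z|S$ for $\iota^*z$.

\subsection{The maps}
\begin{lemma}\label{maps}
Let $F$ be a foldable poset with root $r$. There are continuous maps $\rho_w\colon E(F)\to E(F)$, for $w\in F$, such that $\rho_r=\mathrm{id}$ and, writing $R(z)=\{\rho_vz:v\in F\}$, we have:
\begin{enumerate}
\item[(a)] $R(\rho_wz)=\{\rho_vz:v\geq w\}$;
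\item[(b)] $e(\rho_wz)(r)=e(z)(w)$;
\item[(c)] $\rho_wz$ depends only on $z|\up w$.
\end{enumerate}
\end{lemma}
\begin{proof}
The three conditions are trivial when $w$ is the root. In particular, the lemma holds for the one-point poset. Suppose it holds for $F$, and let $F'=F[k,A]$, with root $r'$. Put $\pi_j=\iota_j^*\colon E(F')\to E(F)$, and consider the closed set
\[P=\{z'\in E(F'):\pi_1z'=\dots=\pi_kz'\text{ and }e(z')(r')=e(\pi_1z')(r)\}.\]

We claim that $\pi_1[P]=E(F)$. Let $z\in E(F)$. For $U\in z$ and a clopen neighborhood $V\subseteq C$ of $e(z)(r)$, the set
\[B(U,V)=\{y\in C^{F'}:y\circ\iota_j\in U\text{ for all }j,\text{ and }y(r')\in V\}\]
is regular open. It is nonempty: choose $u\in U$, set $y(\iota_jw)=u(w)$ for all $j$ and $w$, and choose $y(r')\in V$. These sets are closed under finite intersections, so they all belong to some $z'\in E(F')$. Then $\pi_jz'\supseteq z$, whence $\pi_jz'=z$, for each $j$. Also $e(z')(r')$ lies in every $V$, so it equals $e(z)(r)$. This proves the claim.

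By Proposition~\ref{gleason}, there is a continuous $s\colon E(F)\to E(F')$ with
\begin{equation}\label{section}
\pi_j\circ s=\mathrm{id}\ \text{ for all }j,\qquad e(sz)(r')=e(z)(r).
\end{equation}
Define
\[\rho'_{r'}=\mathrm{id},\qquad\rho'_{\iota_jw}=s\circ\rho_w\circ\pi_j.\]
This is well defined. Indeed, if $w\in A$, then all the $\iota_j$ agree on $\up w$. So $(\pi_jz')|\up w$ is independent of $j$, and by (c) so is $\rho_w\pi_jz'$.

It remains to check the three conditions at $\iota_jw$. Since $\iota_j[\up w]=\up\iota_jw$, the point $(\pi_jz')|\up w$ depends only on $z'|\up\iota_jw$. This gives (c). For (b), equation \eqref{section} and the induction hypothesis yield
\[e(s\rho_w\pi_jz')(r')=e(\rho_w\pi_jz')(r)=e(\pi_jz')(w)=e(z')(\iota_jw).\]
For (a), let $R'$ be defined from the maps $\rho'$. By \eqref{section}, for every $z\in E(F)$,
\[R'(sz)=\{sz\}\cup\{s\rho_vz:v\in F\}=s[R(z)].\]
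Therefore
\[R'(s\rho_w\pi_jz')=s[R(\rho_w\pi_jz')]=\{s\rho_v\pi_jz':v\geq w\}=\{\rho'_{v'}z':v'\geq\iota_jw\}.\qedhere\]
\end{proof}

From now on, fix $F$, $m$, and maps $\rho_w$ as in the lemma. Let $\max F$ be the set of maximal points of $F$. We need the following variant of (a):
\begin{equation}\label{maximal}
\{\rho_v\rho_wz:v\in\max F\}=\{\rho_vz:v\in\max F,\ v\geq w\}.
\end{equation}
To see this, call $z$ \emph{terminal} if $R(z)=\{z\}$. By (a), $\rho_vz$ is terminal when $v$ is maximal. Conversely, if $\rho_vz$ is terminal, then (a) shows that it equals $\rho_{v'}z$ for any maximal $v'\geq v$. Thus both sides of \eqref{maximal} are the set of terminal elements of $R(\rho_wz)$.

\subsection{The ultrafilters}
We choose countable sets $D_0,\dots,D_m\subseteq E(F)$. Enumerate the pairs $(a,V)$ with $a\leq m$ and $V$ a nonempty clopen subset of $C^F$. At the step for $(a,V)$, choose $y\in V$ whose coordinates differ from each other and from all coordinates of the finitely many points chosen before. This is possible because $C$ has no isolated points. Put one point of $e^{-1}(y)$ into $D_a$.

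The sets $D_a$ are pairwise disjoint. Each is dense in $E(F)$, since every nonempty regular open subset of $C^F$ contains a nonempty clopen set. Let
\[X=D_0\cup\dots\cup D_m,\qquad H=D_m.\]
By Lemma~\ref{maps}(b),
\begin{equation}\label{injective}
(x,w)\mapsto\rho_wx\text{ is injective on }X\times F.
\end{equation}

Let $\beta X$ be the Stone space of ultrafilters on the set $X$, and let $\beta D_a$ be its clopen subset of ultrafilters containing $D_a$. Taking limits in $E(F)$ is a continuous map $\beta D_a\to E(F)$, which is onto because $D_a$ is dense. By Proposition~\ref{gleason}, it has a continuous section $\sigma_a\colon E(F)\to\beta D_a$. Since $\sigma_a(z)$ converges to $z$, for every clopen $K\subseteq E(F)$ we have
\begin{equation}\label{limit}
K\cap D_a\in\sigma_a(z)\iff z\in K.
\end{equation}
The map $(a,z)\mapsto\sigma_a(z)$ is injective. No $\sigma_a(z)$ is principal, for otherwise it would be isolated in $\beta X$, and $z$ would be isolated in $E(F)$.

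To each $x\in X$ we assign a rooted frame $G_x$ and ultrafilters $u_{x,g}$ on $X$, for $g\in G_x$. When $g$ is the root, $u_{x,g}$ is the principal ultrafilter at $x$. The rest of the assignment is as follows:
\begin{itemize}
\item if $x\in H$, then $G_x=F$ and $u_{x,w}=\sigma_m(\rho_wx)$ for $w\neq r$;
\item if $x\notin H$, then $G_x=F^m_*$ and $u_{x,(w,a)}=\sigma_a(\rho_wx)$.
\end{itemize}
By \eqref{injective} and the preceding paragraph, distinct pairs $(x,g)$ give distinct ultrafilters.

\subsection{The topology}
For $A\subseteq X$, define
\[h_x(A)=\{g\in G_x:A\in u_{x,g}\},\qquad cA=\{x\in X:h_x(A)\neq\varnothing\}.\]
Each $h_x$ is a Boolean homomorphism, and $x\in A$ iff $h_x(A)$ contains the root. Finitely many distinct ultrafilters contain pairwise disjoint sets, so $h_x$ is onto $\mathcal P(G_x)$.

\begin{lemma}\label{closure}
For all $x\in X$ and $A\subseteq X$, we have $h_x(cA)=\dn h_x(A)$.
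\end{lemma}
\begin{proof}
We must show that $cA\in u_{x,g}$ iff $A\in u_{x,g'}$ for some $g'\geq g$. When $g$ is the root, this is the definition of $c$.

For $b\leq m$, let $K_b=\{z\in E(F):A\in\sigma_b(z)\}$. This set is clopen, and so is each $\rho_v^{-1}K_b$. By definition,
\[cA\cap D_m=D_m\cap\Big(A\cup\bigcup_{v\neq r}\rho_v^{-1}K_m\Big),\]
and, for $a<m$,
\[cA\cap D_a=D_a\cap\Big(A\cup\bigcup_{v\in F,\ b<m}\rho_v^{-1}K_b\ \cup\bigcup_{v\in\max F}\rho_v^{-1}K_m\Big).\]
These unions are finite. Use \eqref{limit} for the clopen terms. For the term $A$, use that $A\in\sigma_b(z)$ iff $\rho_rz=z\in K_b$. We obtain, for all $z\in E(F)$ and $a<m$,
\begin{align}
cA\in\sigma_m(z)&\iff R(z)\cap K_m\neq\varnothing,\label{top}\\
cA\in\sigma_a(z)&\iff R(z)\cap\bigcup_{b<m}K_b\neq\varnothing\ \text{ or }\ \rho_vz\in K_m\text{ for some }v\in\max F.\label{low}
\end{align}

Now take $z=\rho_wx$. By Lemma~\ref{maps}(a), the right side of \eqref{top} says that $A\in\sigma_m(\rho_vx)$ for some $v\geq w$. This is the required condition when $x\in H$ and $g=w\neq r$, and also when $x\notin H$ and $g=(w,m)$.

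By Lemma~\ref{maps}(a) and \eqref{maximal}, the right side of \eqref{low} says that $A\in\sigma_b(\rho_vx)$ for some $v\geq w$ and some $b$, where either $b<m$, or $b=m$ and $v$ is maximal. This is the required condition when $x\notin H$ and $g=(w,a)$ with $a<m$.
\end{proof}

The homomorphisms $h_x$ together embed $\mathcal P(X)$ into $\prod_x\mathcal P(G_x)$. By Lemma~\ref{closure}, this embedding carries $c$ to the coordinatewise operator $\dn$. Hence $c$ satisfies the Kuratowski closure axioms, and we give $X$ the topology it defines. In this topology, $h_x$ witnesses that $x$ has shape $G_x$.

If $x\in H$, then every $u_{x,g}$ contains $H$. So $h_x(H)=F$ and $x\notin c(X\setminus H)$, which shows that $H$ is open. If $x\notin H$, then $h_x(H)$ consists of the points $(w,m)$, which are the maximal points of $F^m_*$. Both $H$ and its complement are nonempty, since $m\geq1$.

Finally, let $x\neq x'$. The finitely many ultrafilters attached to $x$ and $x'$ are distinct, so some $A\subseteq X$ belongs to every $u_{x,g}$ and to no $u_{x',g}$. Then $x\in\intr A$ and $x'\in\intr(X\setminus A)$. Thus $X$ is Hausdorff, and Theorem~\ref{real} is proved.\qed

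\end{document}
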